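\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathcal R}
\newcommand{\bR}{\overline{\mathcal R}}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\LL}{\mathsf L}
\newcommand{\sG}{\mathfrak G}
\newcommand{\kk}{\Bbbk}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Universality of resonance varieties\\ in positive characteristic}
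\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be any prime and $\kk=\overline{\F}_p$. We show that every irreducible homogeneous variety over $\kk$ is, up to a linear factor, an irreducible component of a resonance variety $\R^d(\A,\kk)$ of a hyperplane arrangement defined over $\mathbb Q$. For odd $p$ the arrangement can be taken graphic.

In degree one, M.~Falk showed that the projective resonance variety is a union of carriers of line complexes determined by subspace arrangements. We prove the converse for matroids: the carrier attached to any subspace arrangement over $\F_p$ occurs. If the matroid is realizable in characteristic $p$, however, the components are linear and pairwise disjoint. The real icosahedral arrangement has a cubic threefold as a component in characteristic two, and an arrangement of eleven complex lines has a quadric surface in characteristic three.
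\end{abstract}

\section{Resonance and linearity}

Let $\A$ be a central hyperplane arrangement over a field $F$. Let $A=A(\A)$ be its Orlik-Solomon algebra over a second field $\kk$, with generators $e_H$ for $H\in\A$. A weight $\lambda\in\kk^\A$ gives an element $a_\lambda=\sum\lambda_He_H$, and left multiplication by $a_\lambda$ is a differential on $A$. The \emph{resonance varieties} of $\A$ are
\[
\R^d(\A,\kk)=\{\lambda\in\kk^\A\mid H^d(A,a_\lambda)\neq0\}.
\]
They are homogeneous, are defined over the prime field, and depend only on the matroid of $\A$. We write $\bR^d$ for their projective images. Our subject is the question of which varieties can occur as their irreducible components.

When $F=\kk=\mathbb C$, only linear subspaces occur \cite{CO}, as a consequence of Arapura's work \cite{Ar}. In degree one, Libgober and Yuzvinsky \cite{LY} proved more, for all matroids and all $\kk$ of characteristic zero. The components of $\bR^1$ are linear and disjoint, and $\dim H^1(A,a_\lambda)$ is the dimension of the projective component containing $\lambda$. These components are described by multinets \cite{FY}.

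Falk \cite{Fa07} took up the case of positive characteristic. For an arrangement $\D$ of subspaces of a vector space $K$, let $\LL(\D)$ be the set of lines in $\PP(K)$ meeting $\PP(D)$ for every $D\in\D$, and let the \emph{carrier} $|\LL(\D)|$ be their union. Falk's theorem is that $\bR^1(\A,\kk)$ is a union of such carriers, indexed by neighborly partitions. For the Hessian arrangement in characteristic three he found a component that is a cubic threefold. He raised the possibility that it is the only nonlinear component there is. Later accounts such as \cite{De} still refer to this example, and we have found no other in the literature, in any degree. Little is known about $\R^d$ for $d>1$; see \cite{De,Su} and the recent computation for Schubert matroids in \cite{DU}.

From now on $p$ is an arbitrary prime and $\kk=\overline{\F}_p$. Our main result, Theorem~\ref{main}, says that up to a linear factor there is no restriction on the components at all. \emph{For every irreducible homogeneous variety $Y\subseteq\kk^m$ there are an arrangement $\A$ over $\mathbb Q$, integers $d$ and $r$, and a linear embedding $\kk^m\oplus\kk^r\to\kk^\A$ carrying $Y\times\kk^r$ onto an irreducible component of $\R^d(\A,\kk)$.} For odd $p$ one may use the arrangement of a graph that is bipartite except for three edges.

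In degree one we sharpen Falk's theorem in two directions. Theorem~\ref{converse} shows that every carrier $|\LL(\D)|$ with $\D$ defined over $\F_p$ is an open and closed subset of $\bR^1$ for some matroid. Theorem~\ref{equal} shows that the Libgober-Yuzvinsky theorem remains true in characteristic $p$ for matroids that are realizable in characteristic $p$. Thus nonlinearity in degree one requires a mismatch between the two characteristics, while in higher degree it does not. These results also settle, in the negative for matroids, the question in \cite{Fa07} of whether the maximal carriers are irreducible, and they produce the quadric component asked for there.

Some questions remain. The degree $d$ in Theorem~\ref{main} grows with $Y$, and we do not know whether the factor $\kk^r$ can be removed. For $p\geq5$ we do not know whether a \emph{complex} arrangement can have a nonlinear component in degree \emph{one}.

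The main theorem is of the kind proved by Mn\"ev \cite{Mn} for realization spaces and by Vakil \cite{Va} for moduli spaces. For the jump loci of arbitrary finite complexes, universality was shown by Wang \cite{Wa}. Our tools are mostly standard. We use a resolution of Cousin type, and the residues of Gauss-Manin connections familiar from \cite{SV}. The characteristic enters through a tensor invariant that exists because a certain inclusion matrix drops rank modulo $p$, a case of a theorem of Wilson \cite{Wi}. The proof of Theorem~\ref{equal} is a Castelnuovo-de Franchis argument with the Cartier operator; for the use of this operator on closed one-forms in foliation theory see \cite{MP}.

Section~\ref{sect-residues} contains two lemmas for computing the lowest cohomology of $(A,a_\lambda)$. Section~\ref{sect-univ} proves the main theorem. Section~\ref{sect-one}, which is independent of those two, treats degree one, and Section~\ref{sect-examples} gives examples.

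\section{The residue decomposition of $H^d(A,a_\lambda)$}
\label{sect-residues}

\subsubsection*{Residues along flats}
For $H\in\A$ let $\A^H$ be the restriction of $\A$ to $H$. Write $\alpha\mapsto\bar\alpha$ for the homomorphism $A(\A-\{H\})\to A(\A^H)$ sending $e_{H'}$ to $e_{H'\cap H}$. By \cite[\S3.1]{OT} there is an exact sequence
\begin{equation}\label{delres}
0\to A(\A-\{H\})\to A(\A)\xrightarrow{\ \Res\ }A(\A^H)\to0,
\end{equation}
where $\Res(\beta+e_H\alpha)=\bar\alpha$ for $\alpha,\beta\in A(\A-\{H\})$.

Let $\B$ be a second arrangement in the same space. A \emph{flat} of $\B$ is an intersection of its hyperplanes, the whole space included. Call a flat $X$ \emph{admissible} if it lies in no hyperplane of $\A$, and then put $A_X=A((\A\cup\B)^X)$. For $\lambda\in\kk^\A$ the element $a_\lambda$ restricts to $A_X$; the weights of hyperplanes with the same trace on $X$ are added. Set
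\[
\mathcal K^n=\bigoplus_{X\ \text{admissible}}A_X^{\,n-2\codim X}.
\]
Give $\mathcal K$ the differential $a_\lambda+\Res$, where $\Res$ is the sum of the residue maps $A_X\to A_{X'}$ over admissible flats $X'$ of codimension one in $X$.

\begin{lemma}\label{cousin}
$\mathcal K$ is a complex, and its cohomology is $H^*(A(\A),a_\lambda)$.
\end{lemma}

\begin{proof}
Since $X'$ is admissible, $a_\lambda\in A_X$ does not involve the generator $e_{X'}$. So $\Res$ anticommutes with $a_\lambda$. Let $X''$ be admissible of codimension two in $X$. A nonzero monomial in $A_X$ involves at most two hyperplanes containing $X''$. If it involves fewer than two, its double residues along $X''$ vanish. If it involves two, the two orders of taking residues give opposite signs. Hence $\Res^2=0$.

It now suffices to show that $(\mathcal K,\Res)$, graded by codimension, is a resolution of $A(\A)$. We induct on $|\B-\A|$. If $\B\subseteq\A$, only the whole space is admissible. Otherwise choose $H\in\B-\A$. The flats inside $H$ form a subcomplex, which is the shifted complex of the pair $(\A^H,\B^H)$. The quotient is the complex of $(\A\cup\{H\},\B)$. By induction these resolve $A(\A^H)$ and $A(\A\cup\{H\})$. The connecting map is $\Res$, so \eqref{delres} finishes the proof.
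\end{proof}

\subsubsection*{Fibered arrangements}
Let $\B$ be an arrangement in a vector space $\Lambda$, called the \emph{base}. A \emph{fiber} $s$ is a new coordinate $y_s$ together with a finite set $P_s$ of linear forms on $\Lambda$, its \emph{points}. We require that $\ker(\ell-\ell')\in\B$ for distinct $\ell,\ell'\in P_s$. A finite collection of fibers defines a \emph{fibered arrangement}, consisting of the hyperplanes $y_s=\ell$ for $\ell\in P_s$ and the pullbacks of the hyperplanes of $\B$.

A weight $\lambda$ has components $\lambda_H\in\kk$ for $H\in\B$, and $\lambda_s\in\kk^{P_s}$ for each fiber. Call $s$ \emph{null} if $\lambda_s=0$. Otherwise put $V_s=\kk^{P_s}/\kk\lambda_s$, and define operators on $V_s$ by
\begin{equation}\label{omega}
\Omega^s_{\ell\ell'}(\xi)=(\lambda_{s,\ell}\,\xi_{\ell'}-\lambda_{s,\ell'}\,\xi_\ell)(e_{\ell'}-e_\ell).
\end{equation}
Note that $(\Omega^s_{\ell\ell'})^2=(\lambda_{s,\ell}+\lambda_{s,\ell'})\,\Omega^s_{\ell\ell'}$. On the tensor product of the $V_s$ put
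\[
\Omega_H=\lambda_H+\sum_s\ \sum_{\ker(\ell-\ell')=H}\Omega^s_{\ell\ell'}\qquad(H\in\B),
\]
the inner sum being over unordered pairs in $P_s$.

\begin{lemma}\label{fibered}
Suppose exactly $n$ fibers are not null. Then $H^q(A,a_\lambda)=0$ for $q<n$. Setting the generators of the base and of the null fibers equal to zero identifies $H^n(A,a_\lambda)$ with the common kernel of the $\Omega_H$ in $\bigotimes_sV_s$.
\end{lemma}

\begin{proof}
Restriction to $y_s=\ell$ deletes the fiber $s$. So by \eqref{delres} and induction, $A$ is free over $A(\B)$ on the monomials having at most one generator from each fiber. Filter $A$ by degree in $A(\B)$. The associated graded complex is $A(\B)$ tensored with the complexes $\kk\xrightarrow{\lambda_s}\kk^{P_s}$. Hence $E_1^{i,j}=0$ for $j<n$, and $E_1^{i,n}=A^i(\B)\otimes\bigotimes V_s$. Thus $H^n$ is the kernel of $d_1\colon E_1^{0,n}\to E_1^{1,n}$. If $H=\ker(\ell-\ell')$, the generators for the points $\ell,\ell'$ of one fiber satisfy $e_\ell e_{\ell'}=e_H(e_{\ell'}-e_\ell)$. This gives $d_1=\sum_He_H\otimes\Omega_H$.
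\end{proof}

\section{The components of $\R^d(\A,\kk)$}
\label{sect-univ}

We will encode the equations of $Y$ in a two-dimensional simplicial complex $\Delta$. We then build an arrangement for which a class in $H^d$ consists of a tensor on each triangle of $\Delta$, subject to a condition on each edge. Most triangles transmit a scalar unchanged from one edge to the next, while certain special ones multiply it by the $p$-th power of a ratio of weights.

\subsubsection*{An invariant of $2p-1$ fibers}
Let $\Pi=\{\pi\in\kk^3\mid\pi_1+\pi_2+\pi_3=0\}$, and let $\Pi^\circ$ be the subset where no coordinate vanishes. Fix $\pi\in\Pi^\circ$. Consider a fiber with four points, numbered $0,1,2,3$, with weights $(0,\pi_1,\pi_2,\pi_3)$. The vectors of coordinate sum zero form a plane $V^0\subset V$. It contains
\[
x_i=e_0-e_i,\qquad h=\frac{e_2-e_1}{\pi_3}=\frac{e_3-e_2}{\pi_1}=\frac{e_1-e_3}{\pi_2},
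\]
and $\{h,x_i\}$ is a basis for each $i$. For $\{i,j,k\}=\{1,2,3\}$, formula \eqref{omega} gives on $V^0$
\begin{equation}\label{action}
\Omega_{0i}h=0,\qquad\Omega_{0i}x_i=\pi_ix_i,\qquad\Omega_{ij}=\Omega_{0k}+\pi_i+\pi_j.
\end{equation}

Let $U_q\subseteq(V^0)^{\otimes q}$ be the common kernel of $\Omega_{01},\Omega_{02},\Omega_{03}$, each summed over the $q$ factors. Merging point $0$ with point $i$, that is, setting $x_i=0$, sends $u\in U_q$ to a multiple $c_ih^{\otimes q}$. We call $c_1,c_2,c_3$ the \emph{values} of $u$. For $J\subseteq\{1,\dots,q\}$ let $x_i^J$ be the tensor with $x_i$ in the positions $J$ and $h$ elsewhere.

\begin{lemma}\label{invariant}
If $q<2p-1$ then $U_q=\kk h^{\otimes q}$. If $q=2p-1$ then, for each $i$, the tensors $h^{\otimes q}$ and $E_i=\sum_{|J|=p}x_i^J$ form a basis of $U_q$. In this case taking values maps $U_q$ isomorphically onto the plane
\[
\pi_1^pc_1+\pi_2^pc_2+\pi_3^pc_3=0.
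\]
\end{lemma}

\begin{proof}
Let $q=2p-1$. Then $\Omega_{0i}x_i^J=|J|\pi_ix_i^J$. For $j\neq i$, the operator $\Omega_{0i}/\pi_i-\Omega_{0j}/\pi_j$ is a nonzero multiple of $\partial\colon x_i^J\mapsto\sum_{s\in J}x_i^{J-\{s\}}$. So $U_q$ is spanned by $h^{\otimes q}$ and the tensors $u=\sum_{|J|=p}u_Jx_i^J$ with $\partial u=0$. We have $\partial E_i=0$, because a set of size $p-1$ lies in exactly $p$ sets of size $p$.

Conversely, suppose $\partial u=0$. For $1\leq|I|\leq p-1$, the coefficient of $x_i^I$ in $\partial^{\,p-|I|}u$ is $(p-|I|)!\sum_{J\supseteq I}u_J$, so $\sum_{J\supseteq I}u_J=0$. The complement of a $p$-set $J_0$ has $p-1$ elements. Inclusion-exclusion therefore gives
\[
u_{J_0}=\sum_{I\cap J_0=\emptyset}(-1)^{|I|}\sum_{J\supseteq I}u_J=\sum_Ju_J .
\]
Thus $u$ is a multiple of $E_i$.

We have $x_1=x_2+\pi_3h=x_3-\pi_2h$ and $\binom{2p-1}{p}\equiv1\pmod p$. So $E_1$ has values $(0,\pi_3^p,-\pi_2^p)$. Together with $(1,1,1)$ this spans the stated plane. Finally, for $q<2p-1$, tensoring with copies of $h$ embeds $U_q$ in $U_{2p-1}$. Since $E_i$ involves $x_i$ in every position, $U_q=\kk h^{\otimes q}$.
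\end{proof}

\subsubsection*{Equations in the slopes}
Fix a nonzero irreducible homogeneous variety $Y\subseteq\kk^m$. The \emph{slope} of $\pi\in\Pi^\circ$ is $-\pi_1/\pi_2$. Put
\[
Q=\{(\pi^{(0)},\dots,\pi^{(2m)})\in\Pi^{2m+1}\mid\pi^{(0)}+\pi^{(n)}+\pi^{(m+n)}=0\text{ for }1\leq n\leq m\}.
\]
Write $\rho_n$ for the slope of $\pi^{(n)}$. Let $Q^\circ\subset Q$ be the open set where every $\pi^{(n)}$ lies in $\Pi^\circ$ and each triple $\rho_0,\rho_n,\rho_{m+n}$ consists of distinct elements. Three vectors in a plane with distinct directions and sum zero are determined by those directions up to a common factor. So $\rho=(\rho_0,\dots,\rho_{2m})$ identifies $Q^\circ/\kk^*$ with an open subset of $\kk^{2m+1}$, and this isomorphism is defined over $\F_p$.

A general linear map $\kk^m\to Q$ is injective and sends a given nonzero point of $Y$ into $Q^\circ$. Using such a map we regard $Y$ as a subvariety of $Q$ meeting $Q^\circ$. The union $Y^*$ of its finitely many Galois conjugates is defined over $\F_p$. Hence there are polynomials $f_1,\dots,f_t$ over $\F_p$ with
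\begin{equation}\label{equations}
Y^*\cap Q^\circ=\{\pi\in Q^\circ\mid f_1(\rho)=\dots=f_t(\rho)=0\}.
\end{equation}
Write each of them as a sum of monic monomials, allowing repetition, and call the summands \emph{terms}. We make every $\rho_n$ occur in some term by appending the zero polynomials $\rho_n+\dots+\rho_n$, with $p$ terms each.

\subsubsection*{The complex $\Delta$}
A \emph{strip} of length $l$ has vertices $C_0,\dots,C_{l+1}$ and triangles $v_i=\{C_{i-1},C_i,C_{i+1}\}$ for $1\leq i\leq l$. The vertex $C_i$ is given the \emph{color} in $\{1,2,3\}$ congruent to $i$ modulo $3$. The edges $C_{i-1}C_i$, $C_iC_{i+1}$ and $C_{i-1}C_{i+1}$ are the \emph{entrance}, \emph{exit} and \emph{side} of $v_i$. If $3$ divides $i$, they are opposite the vertices of colors $1$, $2$ and $3$ respectively.

Let $\delta$ be the largest degree of a term. For each term $\rho_{n_1}\cdots\rho_{n_c}$ take a strip of length $6\delta+6$, called a \emph{branch}. Declare its triangles $v_6,v_{12},\dots,v_{6c}$ \emph{special}, with \emph{labels} $n_1,\dots,n_c$.

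To each special triangle $g$ attach a set $S_g$ of $2p-1$ symbols, each carrying the label of $g$. Give $p-1$ of them color $1$, another $p-1$ color $2$, and the last one color $3$. Let $S$ be the disjoint union of the $S_g$, let $N=|S|$, and write $n(s)$ for the label of $s$. Call a nonempty $T\subseteq S$ \emph{balanced} if $\sum_{s\in T}\pi^{(n(s))}$ vanishes identically on $Q$. Any $p$ symbols with one label form a balanced set, and so do three symbols with labels $0,n,m+n$.

Take one more strip, the \emph{trunk}, long enough for what follows. Form $\Delta$ in three steps, with all gluings preserving colors.
\begin{enumerate}
\item Glue the first entrance of each branch to the side of a trunk triangle $v_i$ with $i\equiv2\pmod6$, using a different $i$ for each branch.
\item For each of $f_1,\dots,f_t$, glue together the last exits of the branches of its terms.
\item Consider the edges that now lie in only one triangle, other than sides of special triangles and last exits of branches. To each attach a new triangle, called a \emph{cap}. Its new vertex, the \emph{apex}, gets the color missing from the edge.
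\end{enumerate}

Edges glued in steps 1 and 2 that lie on one strip are at distance at least two from each other. So every clique in the graph of $\Delta$ is a face. Each triangle meets at most one special triangle, and a cap meets it in at most one vertex. The trunk and its caps meet no special triangle.

Assign to each cap $\tau$ a balanced set $T_\tau$, subject to two requirements. First, every balanced set is assigned to some cap on the trunk with apex of color $3$. Second, if $\tau$ meets a special triangle $g$, then $T_\tau\cap S_g=\emptyset$. For the latter we can use $p$ symbols of another special triangle.

\subsubsection*{The arrangement}
Let $F$ be any field, with $F\neq\F_2$ if $p=2$. Let $B$ be the collection of sets of pairwise nonadjacent vertices of $\Delta$. It includes the three color classes $b_1,b_2,b_3$. We write $z_b$ for the coordinates on $F^B$, and $z_C$ for $z_{\{C\}}$. The base space is
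\[
\Lambda=\begin{cases}
\{z\in F^B\mid z_\emptyset=0\}&\text{if $p$ is odd,}\\
\{z\in F^B\mid z_b=\sum_{C\in b}z_C\text{ for all }b\}&\text{if }p=2.
\end{cases}
\]
A face $\sigma$ of $\Delta$ meets each $b\in B$ in at most one vertex. It determines a subspace
\[
X_\sigma=\{z\in\Lambda\mid z_b=z_{b\cap\sigma}\text{ for all }b\in B\}
\]
of dimension $|\sigma|$. Put $d=2\dim\Lambda+N-3$.

The arrangement $\A$ consists of the three hyperplanes $z_{b_i}=z_{b_j}$ and the hyperplanes $y_s=\ell$ of the following fibers.
\begin{itemize}
\item A \emph{main fiber} for each $s\in S$, with points $z_{b_{s,i}}$ for $0\leq i\leq3$. For $i\geq1$, the set $b_{s,i}$ is $b_i$ with the apexes of all caps $\tau$ satisfying $s\in T_\tau$ removed. If $s\in S_g$ has color $\gamma$, then $b_{s,0}$ is $b_{s,\gamma}$ with the vertex of $g$ of color $\gamma$ removed.
\item Three \emph{gluing fibers}, the $i$-th having points $0$ and $z_{b_i}$.
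\item $d+2$ copies of each of the following \emph{filters}. For odd $p$, there is one with points $0,z_b,z_C,z_{b\cup\{C\}}$ whenever $b\neq\emptyset$, $C\notin b$ and $b\cup\{C\}\in B$. For $p=2$, fix $\zeta\in F-\{0,1\}$. There is one with points $0,z_C,cz_{C'},z_C+cz_{C'}$ for all distinct nonadjacent $C,C'$ and each $c\in\{1,\zeta\}$.
\end{itemize}
For odd $p$ this is a graphic arrangement, with the coordinate of the vertex $\emptyset$ normalized to zero. Its graph is bipartite apart from the triangle $b_1b_2b_3$.

Let $\B$ consist of the kernels of all nonzero differences of the forms $z_b$ and the points of the filters. We identify subspaces of $\Lambda$ with their preimages in the ambient space of $\A$. If $\sigma$ is a triangle or an edge, $X_\sigma$ is an admissible flat of $\B$. For each admissible $X$, the algebra $A_X$ belongs to a fibered arrangement with base $X$, in which points that agree on $X$ have been merged. So we may speak of a fiber being null on $X$, and of the space $V_s(X)$.

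On a triangle $v$ put $w_0=0$ and $w_i=z_{b_i}|_{X_v}$; then $w_1,w_2,w_3$ are coordinates on $X_v$. A main fiber $s\in S_g$ of color $\gamma$ has its points $1,2,3$ at $w_1,w_2,w_3$, and its point $0$ merged with point $\gamma$, with two exceptions.
\begin{itemize}
\item If $v$ contains the vertex of $g$ of color $\gamma$, then point $0$ is at $w_0$. We say $s$ is \emph{loose} on $v$.
\item If $v$ is a cap with apex of color $j$ and $s\in T_v$, then $w_j$ is replaced by $w_0$. We say $s$ is \emph{displaced} on $v$.
\end{itemize}
No fiber is both loose and displaced. The loose fibers on $v$ belong to a single $S_g$. They exhaust $S_g$ only if $v=g$, and on a cap there are at most $p-1$ of them.

Let $\W\subseteq\kk^\A$ be the linear space of weights satisfying the following conditions.
\begin{enumerate}
\item[(W1)] Every filter is null on $X_v$ for every triangle $v$, and the two weights of each gluing fiber have sum zero.
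\item[(W2)] There is $\pi\in Q$ such that each main fiber $s$ has weights $(0,\pi^{(n(s))})$.
\item[(W3)] The hyperplane $z_{b_i}=z_{b_j}$ has weight $-\sum_{s\in S}(\lambda_{s,i}+\lambda_{s,j})$.
\end{enumerate}
Then $\W=Q\oplus\kk^r$, where $\kk^r$ records the weights of the filters and gluing fibers. Fix $\lambda^\circ\in\W$ as follows. Its component $\pi$ lies in $Y\cap Q^\circ$ and on no other conjugate of $Y$. Its gluing fibers have weights $(1,-1)$, and its filters have weights $(1,-1,-1,1)$. These filters are null on each $X_v$, because there the second or third point vanishes and the fourth is their sum.

\subsubsection*{Cohomology in degree $d$}
Let $\U\subseteq\kk^\A$ be a Zariski neighborhood of $\lambda^\circ$ such that a fiber which is not null on an admissible flat for $\lambda^\circ$ is not null on it for any $\lambda\in\U$. We also require $\U\cap\W\subseteq Q^\circ\times\kk^r$.

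On a triangle $v$, write $\Omega_{ij}$ for the operator on $\bigotimes_{s\in S}V_s(X_v)$ attached to the hyperplane $w_i=w_j$, formed from the base weight and the main fibers. For an edge $\sigma\subset v$, let $\spe_\sigma$ be the map to $\bigotimes_{s\in S}V_s(X_\sigma)$ that merges points. A \emph{solution} is a family of tensors $u_v\in\bigotimes_{s\in S}V_s(X_v)$, one for each triangle, such that
\begin{align}
\Omega_{ij}u_v&=0\quad\text{for every triangle $v$ and }0\leq i<j\leq3,\label{tri}\\
\sum_{v\supset\sigma}\spe_\sigma(u_v)&=0\quad\text{for every edge }\sigma.\label{edge}
\end{align}

\begin{proposition}\label{cohomology}
For $\lambda\in\U$, the group $H^d(A(\A),a_\lambda)$ is the kernel of
\begin{equation}\label{resmap}
\Res\colon\bigoplus_{\text{triangles }v}H^{N+3}(A_{X_v},a_\lambda)\longrightarrow\bigoplus_{\text{edges }\sigma}H^{N+2}(A_{X_\sigma},a_\lambda).
\end{equation}
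If $\lambda$ satisfies {\rm(W1)}, this kernel is the space of solutions.
\end{proposition}

\begin{proof}
Filter $\mathcal K$ by codimension. The resulting spectral sequence has $H^q(A_X,a_\lambda)$ in total degree $q+2\codim X$ on its first page.

Suppose that all filters are null on $X$ for $\lambda^\circ$. For odd $p$ this says $\{0,z_{b\cup\{C\}}\}=\{z_b,z_C\}$ as multisets of forms on $X$. So $z_b=\sum_{C\in b}z_C$ on $X$, and for distinct nonadjacent $C,C'$ one of $z_C,z_{C'}$ vanishes on $X$. For $p=2$ the four points of each filter coincide in pairs. If neither $z_C$ nor $z_{C'}$ vanished we would get $z_C=z_{C'}=\zeta z_{C'}$, so the same conclusion holds. Since cliques are faces, $X$ lies in some $X_v$. Every other flat therefore has at least $d+2$ fibers that are not null. By Lemma~\ref{fibered} it contributes only in total degrees at least $d+2$.

Now let $X\subseteq X_v$ be admissible of dimension $3-c$. The forms $w_1,w_2,w_3$ are distinct on $X$. So the points $1,2,3$ of a main fiber do not all coincide, and no main fiber is null. At most one gluing fiber is null, and only if some $w_i$ vanishes on $X$. By Lemma~\ref{fibered}, $X$ contributes in total degrees at least $d+2c$, or at least $d+2c-1$ if some $w_i$ vanishes on $X$. Thus nothing occurs below degree $d$, and only the triangles occur in degree $d$. Among smaller flats, only the edges occur in degree $d+1$. With Lemma~\ref{cousin} this proves the first assertion.

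Assume (W1). On $X_v$, let $e_i',e_i''$ be the generators of the $i$-th gluing fiber at $w_0,w_i$, and let $e_{0i}$ be the generator for $w_0=w_i$. The space $V$ of this fiber is spanned by $e_i'$, and its operator \eqref{omega} is zero. So Lemma~\ref{fibered} identifies $H^{N+3}(A_{X_v},a_\lambda)$ with the space of $u_v$ satisfying \eqref{tri}.

Such a $u_v$ is represented by a cocycle $\alpha$ of degree $N$ in the algebra of the base and the main fibers. Since $(e_i'-e_i'')(e_i'-e_{0i})=0$, the corresponding class in degree $N+3$ is represented by
\[
(e_1'-e_{01})(e_2'-e_{02})(e_3'-e_{03})\,\alpha .
\]
Let $\sigma\subset v$ be the edge missing color $i$, so that $X_\sigma$ is given by $w_0=w_i$. Write $\alpha=\beta+e_{0i}\alpha'$ with $\beta,\alpha'$ free of $e_{0i}$. Then
\[
(e_i'-e_{0i})\alpha=e_i'\beta-e_{0i}(\beta+e_i'\alpha').
\]
The $i$-th gluing fiber is null on $X_\sigma$. So under Lemma~\ref{fibered} the residue becomes $\pm e_j'\otimes e_k'\otimes\spe_\sigma(u_v)$, where $\{i,j,k\}=\{1,2,3\}$. The sign depends only on $i$, so it is the same for all $v\supset\sigma$. Hence the kernel of \eqref{resmap} is cut out by \eqref{edge}.
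\end{proof}

For $\lambda\in\U\cap\W$, let $h_s\in V_s(X)$ be the image of the vector $h$, and put $h^T=\bigotimes_{s\in T}h_s$ for $T\subseteq S$. Call a family $(u_v)$ \emph{standard} if $u_g\in U_{2p-1}\otimes h^{S-S_g}$ for special triangles $g$, and $u_v\in\kk h^S$ for all other triangles.

\begin{proposition}\label{solve}
Let $\lambda\in\U\cap\W$. There is a nonzero solution if and only if $\pi\in Y^*$. It is then unique up to a scalar and is standard. All of its components $u_v$ are nonzero, and $u_g\notin\kk h^S$ for special $g$.
\end{proposition}

\begin{proof}
We first find the standard solutions. By \eqref{action} and (W3), every standard family satisfies \eqref{tri}. On a cap with apex of color $j$, the displaced fibers transfer their eigenvalues on $h_s$ from $\Omega_{ij}$ to $\Omega_{0i}$, but these eigenvalues have sum zero because $T_v$ is balanced.

On an edge containing an apex, two of the points $1,2,3$ of each displaced fiber merge. So $h_s$ maps to zero and \eqref{edge} holds automatically. On any other edge $h^S\neq0$ and $\spe_\sigma(u_v)=c_{v,\sigma}h^S$ for a scalar $c_{v,\sigma}$. There \eqref{edge} reads $\sum_{v\supset\sigma}c_{v,\sigma}=0$. By Lemma~\ref{invariant}, a standard family amounts to a choice of these values. The three values on a special triangle satisfy $\sum\pi_i^pc_i=0$, the three values on any other triangle of a strip are equal, and the single value on a cap is free.

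An edge carrying a cap thus imposes no condition on the strips; it determines the value on the cap. Along the trunk the values alternate in sign. Let $c$ be the value on its even-numbered triangles. Each branch then begins with the value $-c$, and the sign changes in passing from each triangle to the next. The side of a special triangle lies in no other triangle, so $c_3=0$ there. Its exit value is therefore $c_2=\rho_n^pc_1$, where $c_1$ is its entrance value and $n$ is its label. The branch of a term $M$ thus ends with the value $c\,M(\rho)^p$. The remaining conditions, at the last exits, are
\[
c\,f_1(\rho)^p=\dots=c\,f_t(\rho)^p=0.
\]
By \eqref{equations}, this proves all the assertions for standard solutions.

Now let $u$ be any nonzero solution. The coordinate sum $\Sigma_s\colon V_s(X)\to\kk$ commutes with merging points and kills the images of the operators \eqref{omega}. Choose $T\subseteq S$ maximal such that applying $\Sigma_s$ for all $s\in T$ does not kill the family $u$. Let $u'$ be the result, tensored with $h^T$. Then $u'$ is nonzero, is killed by every $\Sigma_s$, and satisfies \eqref{edge}.

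If $v$ is not a cap, then $u'_v$ is killed by $\Omega_{01},\Omega_{02},\Omega_{03}$, which involve only loose fibers. So Lemma~\ref{invariant} applies. If $v$ is a cap with apex of color $j$, then $u'_v$ is killed by $\Omega_{0j}$. This involves only the loose fibers, of which there are at most $p-1$, and it multiplies $x_j^J$ by $|J|\pi_j$. So $u'_v\in\kk h^S$. Hence $u'$ is a nonzero standard solution.

If some $s\in S_g$ were in $T$, then $u'_g$ would have the factor $h_s$. By Lemma~\ref{invariant} it would lie in $\kk h^S$, which we have excluded. So $T=\emptyset$ and $u=u'$ is standard.
\end{proof}

\subsubsection*{Rigidity of the weights}
To obtain an irreducible component, we must show that resonance does not persist when $\lambda$ leaves $\W$.

\begin{proposition}\label{rigid}
After shrinking $\U$, we have $\R^d(\A,\kk)\cap\U\subseteq\W$.
\end{proposition}

\begin{proof}
Let $u^\circ$ be the solution for $\lambda^\circ$. For a triangle $v$, consider the admissible flats, other than $X_v$, that lie in $X_{v'}$ for some triangle $v'$. They span a subcomplex $\mathcal K_v$ of $\mathcal K$. By the proof of Proposition~\ref{cohomology}, $H^d(\mathcal K_v)$ consists of the elements of the kernel of \eqref{resmap} with zero $v$-component. It vanishes at $\lambda^\circ$ by Proposition~\ref{solve}. By semicontinuity we may assume it vanishes on $\U$ for all $v$.

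Let $\lambda\in\R^d(\A,\kk)\cap\U$. Then $H^{N+3}(A_{X_v},a_\lambda)\neq0$ for every $v$. By Lemma~\ref{fibered} all filters are null on every $X_v$. On a trunk triangle no main fiber has a point at $w_0$. There the operator of Lemma~\ref{fibered} for $w_0=w_i$ is multiplication by the total weight of the $i$-th gluing fiber, so that weight is zero. Thus (W1) holds.

Over the weights in $\U$ satisfying (W1), the spaces $V_s(X_v)$ form vector bundles. The nonzero solutions, taken up to scalars, form a closed subset of a projective bundle. The projection of this bundle is a closed map, and the fiber of the subset over $\lambda^\circ$ is the single point $u^\circ$. So after shrinking $\U$, any given open condition satisfied by $u^\circ$ holds for all nonzero solutions $u$.

We apply this to eigenspaces. On a triangle $v$ write $\Omega_{ij}=\kappa+\sum_{s\in I}\Omega^s$. Here $\kappa$ is the base weight and $I$ is the set of main fibers with points at both $w_i$ and $w_j$. Let $\theta_s$ be the total weight of $s$ at these two positions. It is nonzero near $\lambda^\circ$, so the $\Omega^s/\theta_s$ are commuting projections. They split the tensor product into summands indexed by $J\subseteq I$, on which $\Omega_{ij}$ acts as $\kappa+\sum_{s\in J}\theta_s$. If the $J$-component of $u^\circ_v$ is nonzero, we may therefore assume that
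\begin{equation}\label{eigen}
\kappa+\sum_{s\in J}\theta_s=0.
\end{equation}

On a special triangle $g$, this applies to $\Omega_{0i}$ and every $p$-subset $J$ of $S_g$, by Lemma~\ref{invariant}. Since $|S_g|>p$, it follows that
\begin{equation}\label{first}
\mu_i=\lambda_{s,0}+\lambda_{s,i}\quad\text{is independent of }s\in S_g\qquad(i=1,2,3).
\end{equation}
Put $\lambda'_{s,i}=\lambda_{s,i}+\lambda_{s,0}$ if $s$ has color $i$, and $\lambda'_{s,i}=\lambda_{s,i}$ otherwise. On a trunk cap with apex of color $3$, equation \eqref{eigen} applies to $\Omega_{01}$ and $\Omega_{02}$ with $J=I$. Hence
\begin{equation}\label{second}
\sum_{s\in T}(\lambda'_{s,i}+\lambda'_{s,3})=0\quad\text{for every balanced }T\qquad(i=1,2).
\end{equation}

All $p$-subsets of $S_g$ are balanced, so $\lambda'_{s,i}+\lambda'_{s,3}$ is independent of $s\in S_g$. By \eqref{first} it equals $\mu_i+\mu_3-\lambda_{s,0}$ if $s$ has color $i$ or $3$, and $\mu_i+\mu_3-2\lambda_{s,0}$ otherwise. Let $\epsilon_1,\epsilon_2,\epsilon_3$ be the weights $\lambda_{s,0}$ of any three fibers of $S_g$ with colors $1,2,3$. Then $\epsilon_1=2\epsilon_2=\epsilon_3$ and $2\epsilon_1=\epsilon_2=\epsilon_3$, so all three vanish. Thus every $s\in S_g$ has weights $(0,\mu_1,\mu_2,\mu_3)$.

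Next we show that $\mu=\mu_1+\mu_2+\mu_3$ is zero. Near $\lambda^\circ$ we have $\mu_3\neq0$ and $\mu_1+\mu_2\neq0$. So $e_0,\ e_3,\ e_2-e_1$ is a basis of $V_s(X_g)$ for $s\in S_g$. The operator
\[
\Theta=\Omega_{01}+\Omega_{02}-\frac{\mu_1+\mu_2}{\mu_3}\,\Omega_{03}
\]
kills $u_g$. On each factor $s\in S_g$ it sends $e_0$ to $\mu e_3$ and kills the other two basis vectors. Take a basis tensor for $S_g$ with $e_0$ in $p$ positions and $e_2-e_1$ in the rest. Its coefficient in $u^\circ_g$, a tensor in the remaining fibers, is nonzero. We may assume the same of its coefficient $\xi$ in $u_g$. Replace one $e_0$ by $e_3$. The coefficient of the resulting basis tensor in $\Theta u_g$ is $\mu\xi$, so $\mu=0$.

Now \eqref{second} says that $\sum_{s\in T}\lambda_s=0$ for every balanced $T$. Sets of $p$ symbols with one label show that $\lambda_s$ depends only on the label of $s$. Triples with labels $0,n,m+n$ then give (W2). Finally, \eqref{eigen} for $\Omega_{ij}$ on a trunk triangle, with $i,j\geq1$ and $J=S$, gives (W3).
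\end{proof}

\begin{theorem}\label{main}
Let $p$ be a prime, $\kk=\overline{\F}_p$, and $Y\subseteq\kk^m$ an irreducible homogeneous variety. Let $F$ be any field, with $F\neq\F_2$ if $p=2$. Then there are a central arrangement $\A$ over $F$, integers $d,r\geq0$, and an injective linear map $\kk^m\oplus\kk^r\to\kk^\A$ carrying $Y\times\kk^r$ onto an irreducible component of $\R^d(\A,\kk)$. If $p$ is odd, $\A$ can be taken graphic.
\end{theorem}

\begin{proof}
If $Y=0$, take the Boolean arrangement and $d=r=0$. Otherwise use the construction above. By Propositions~\ref{cohomology}, \ref{solve} and \ref{rigid}, $\R^d(\A,\kk)$ coincides near $\lambda^\circ$ with $Y^*\times\kk^r\subseteq\W$. By the choice of $\lambda^\circ$, it coincides near $\lambda^\circ$ with the irreducible closed set $Y\times\kk^r$. This set is therefore a component.
\end{proof}

Taking $F=\mathbb Q$, we see that in every characteristic $p$ the resonance components of complexified real arrangements have unbounded degree. They also exhibit every singularity of an irreducible variety over $\kk$, up to a smooth factor.

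\section{The line complexes in $\R^1$}
\label{sect-one}

Let $\sG$ be a simple matroid. Its \emph{lines} are its flats of rank two. For a weight $\lambda$ and a line $X$, let $\lambda(X)$ be the restriction of $\lambda$ to $X$, and $\lambda_X$ the sum of its entries. Put $Z(\lambda)=\{\eta\mid a_\lambda a_\eta=0\}$. By \cite{Fa97,LY} (see \cite[\S2]{Fa07}), $\eta\in Z(\lambda)$ if and only if, for every line $X$,
\begin{equation}\label{criterion}
\lambda(X)\text{ and }\eta(X)\text{ are linearly dependent, or }\lambda_X=\eta_X=0.
\end{equation}
Equivalently, $\lambda_i\eta_X=\eta_i\lambda_X$ whenever $i\in X$.

\subsubsection*{Matroids realizable in characteristic $p$}

\begin{theorem}\label{equal}
Suppose $\sG$ is realizable over a field of characteristic $p$. Then the components of $\bR^1(\sG,\kk)$ are pairwise disjoint linear spaces defined over $\F_p$. If $\PP(K)$ is one of them and $0\neq\lambda\in K$, then $Z(\lambda)=K$. In particular $\dim H^1(A,a_\lambda)=\dim\PP(K)$.
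\end{theorem}

\begin{proof}
By the Nullstellensatz, $\sG$ is realized by linear forms $\alpha_i$ over $\kk$. Put $\omega_\lambda=\sum\lambda_i\,d\alpha_i/\alpha_i$. The map $\lambda\mapsto\omega_\lambda$ is injective. The forms $d\alpha_i/\alpha_i$ satisfy the Orlik-Solomon relations, so $\eta\in Z(\lambda)$ implies $\omega_\lambda\wedge\omega_\eta=0$. The converse also holds, because the iterated residue of $\omega_\lambda\wedge\omega_\eta$ along the hyperplane $i$ and then the line $X\ni i$ is $\lambda_i\eta_X-\eta_i\lambda_X$.

We use the Cartier operator $\mathcal C$ on closed rational forms \cite[Theorem 7.2]{Ka}. It is additive, respects wedge products, and satisfies $\mathcal C(f^p\omega)=f\,\mathcal C(\omega)$ and $\mathcal C(df/f)=df/f$. In particular $\mathcal C(\omega_\lambda)=\omega_{\lambda^{1/p}}$, the root being taken coordinatewise.

Let $\lambda,\eta$ be independent, with $\eta\in Z(\lambda)$. Then $\omega_\eta=f\omega_\lambda$ for a nonconstant rational function $f$. Suppose first that $df\neq0$. Both forms are closed, so $df\wedge\omega_\lambda=0$. Therefore
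\[
Z(\lambda)=\{\xi\mid\omega_\xi\wedge df/f=0\}.
\]
Applying $\mathcal C$ shows that this subspace is stable under $\xi\mapsto\xi^{1/p}$. Hence it is defined over $\F_p$.

In general, write $f=f_0^{\,q}$ with $q$ a power of $p$ and $df_0\neq0$. Repeated application of $\mathcal C$ gives $\omega_{\eta^{1/q}}=f_0\,\omega_{\lambda^{1/q}}$. So $Z(\lambda^{1/q})$ is defined over $\F_p$, and thus equals its Galois conjugate $Z(\lambda)$.

There are therefore only finitely many subspaces $Z(\lambda)$ of dimension at least two with $\lambda\neq0$, and their projective images cover $\bR^1$. Proportionality of nonzero rational one-forms is an equivalence relation. So $Z(\xi)=Z(\lambda)$ for every nonzero $\xi\in Z(\lambda)$, and all the assertions follow.
\end{proof}

Theorem~\ref{main} with $F=\kk$ shows that linearity does not extend to higher degrees.

\subsubsection*{Breaking lines}
Suppose $\sG$ has rank at most three. To \emph{break} a line is to replace it by its two-element subsets. The result is the set of lines of another simple matroid of rank at most three. This is a weak map of matroids; the effect of weak maps on resonance is discussed in \cite{De}.

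\begin{proposition}\label{break}
Let $\sG$ be realizable in characteristic $p$, of rank at most three, and let $\PP(K)$ be a component of $\bR^1(\sG,\kk)$. Let $\sG'$ be obtained by breaking some lines. Let $\D$ consist of the subspaces $\{\xi\in K\mid\xi(X)=0\}$, for $X$ a broken line. Then $|\LL(\D)|$ is an open and closed subset of $\bR^1(\sG',\kk)$.
\end{proposition}

\begin{proof}
By \eqref{criterion}, $a_\lambda a_\eta=0$ holds for $\sG'$ if and only if it holds for $\sG$ and $\lambda(X),\eta(X)$ are dependent on each broken line. So $\bR^1(\sG',\kk)\subseteq\bR^1(\sG,\kk)$. By Theorem~\ref{equal}, the intersection of $\bR^1(\sG',\kk)$ with $\PP(K)$ is $|\LL(\D)|$, and $\PP(K)$ is open and closed in $\bR^1(\sG,\kk)$.
\end{proof}

The subspace arrangements in Falk's theorem are defined over $\F_p$. The next result shows that there is no other restriction on their carriers.

\begin{theorem}\label{converse}
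Let $m\geq2$, and let $\D$ be an arrangement of subspaces of $\kk^m$, each defined over $\F_p$. Then there are a simple matroid $\sG'$ of rank at most three and a linear embedding of $\PP^{m-1}$ carrying $|\LL(\D)|$ onto an open and closed subset of $\bR^1(\sG',\kk)$.
\end{theorem}

\begin{proof}
Let $W=\F_{p^m}$, and let $\sG$ be the matroid of the vectors $(1,a,a^3)$ for $a\in W-\{0\}$. Three distinct elements $a,b,c$ are collinear if and only if $a+b+c=0$. The elements of a two-point line are proportional over $\F_p$. Regard $K=\Hom_{\F_p}(W,\kk)\cong\kk^m$ as a space of weights, and let $\lambda\in K$ be the inclusion $W\subset\kk$. By \eqref{criterion}, $K\subseteq Z(\lambda)$.

Conversely, let $\eta\in Z(\lambda)$, and put $\eta(0)=0$. We claim that $\eta(a)+\eta(b)+\eta(c)=0$ whenever $a+b+c=0$. For distinct nonzero $a,b,c$ this follows from \eqref{criterion}. The other nonzero triples are $(a,-a,0)$ and $(a,a,-2a)$. For these the claim is either trivial, or follows from \eqref{criterion} on the two-point line $\{a,-a\}$ or $\{a,-2a\}$. So $\eta$ is additive. Hence $K=Z(\lambda)$, and $\PP(K)$ is a component by Theorem~\ref{equal}.

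Each $D\in\D$ is the annihilator of a subspace $W_D\subseteq W$. Break the lines $\{a,b,-a-b\}$ for all $D$ and all $\F_p$-independent $a,b\in W_D$. The span of independent $\xi,\eta\in K$ meets $D$ nontrivially if and only if their restrictions to $W_D$ are dependent. This holds if and only if they are dependent on each broken line in $W_D$. Now apply Proposition~\ref{break}.
\end{proof}

\begin{corollary}\label{product}
For every projective algebraic set $Y$ defined over $\F_p$, there is a matroid $\sG'$ such that $\PP^1\times Y$ is isomorphic to an open and closed subset of $\bR^1(\sG',\kk)$.
\end{corollary}

\begin{proof}
After a Veronese embedding, $Y$ is cut out in a linear space $\PP(U)$ by equations $\alpha\delta=\beta\gamma$, where $\alpha,\beta,\gamma,\delta$ are linear forms over $\F_p$; compare \cite{Mu}. Put $K=U\oplus U$. The two-dimensional subspaces meeting each of $U\oplus0$, $0\oplus U$ and the diagonal nontrivially are the spaces $\kk u\oplus\kk u$. Such a space meets
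\[
\{(u',u'')\mid\alpha(u')+\beta(u'')=\gamma(u')+\delta(u'')=0\}
\]
nontrivially if and only if $\alpha(u)\delta(u)=\beta(u)\gamma(u)$. The carrier determined by all these subspaces is the Segre image of $\PP^1\times Y$.
\end{proof}

\begin{remark}
Falk attaches to a resonant pair $(\lambda,\eta)$ the graph of vanishing $2\times2$ minors of $[\lambda|\eta]$, and to that graph a carrier containing the pair. He calls the maximal carriers \emph{constituents} and leaves open whether they are irreducible. Take $Y$ in Corollary~\ref{product} to be a pair of conjugate points over $\F_{p^2}$. We obtain two lines, each a connected component of $\bR^1$. Being conjugate, they have the same graph. So they lie in a common constituent, which is disconnected.
\end{remark}

\section{Examples}
\label{sect-examples}

Proposition~\ref{break} also gives nonlinear components in degree one for complex arrangements. We use the following consequence of \eqref{criterion}. Let $K$ be the space of weights with sum zero on every line. If $\lambda\in K$ has no zero entry, then $Z(\lambda)=K$. For instance, if $q$ is a power of $p$, the dual code of $PG(2,q)$ gives a component of its resonance variety. By Theorem~\ref{equal} all its other components are linear and disjoint from this one.

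\subsubsection*{The icosahedral arrangement}

\begin{example}
Let $p=2$, and let $\A$ consist of the fifteen mirrors of the icosahedron. Each mirror is spanned by two of the six five-fold axes, so the mirrors correspond to the edges of $K_6$. The nontrivial lines of the matroid are the six vertex stars and ten of the fifteen perfect matchings. The other five matchings are the triples of mutually orthogonal mirrors. We may label them
\[
12|34|56,\quad13|25|46,\quad16|23|45,\quad14|26|35,\quad15|24|36 .
\]
Making these five into lines gives the matroid $\sG$ of the secants of a hyperoval in $PG(2,4)$. So the matroid of $\A$ arises by breaking five lines of a matroid realizable in characteristic two.

A weight with sum zero on every perfect matching has sum zero on every four-cycle. It therefore has the form $\xi_{ij}=x_i+x_j+\Sigma$, and the matchings force $\Sigma=x_1+\dots+x_6$. Such weights also have sum zero on stars. So $K=\kk^6/\kk(1,\dots,1)$ gives a component $\PP^4$ for $\sG$.

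Two weights in $K$ are dependent on a matching $X$ if and only if the alternating form $\phi_X=\sum_{ij\notin X}x_i\wedge x_j$ vanishes on them. The five forms of the broken lines have sum zero, so four of them suffice. Thus $\xi$ lies on the carrier if and only if the $4\times5$ matrix with rows $\phi_X(\xi,\cdot)$ has rank less than four. This matrix kills $\xi$. Its vector of maximal minors is therefore $G(\xi)\,\xi$ for a cubic form $G$, and the carrier is $G=0$.

Take $x=(a,b,c,0,0,0)$ with $a+b+c=0$ and $abc\neq0$. The first four rows, written as covectors on $\kk^6$, are
\[
(c,c,c,c,0,0),\quad(b,b,b,0,b,0),\quad(a,a,a,0,0,a),\quad(a,b,c,a,c,b).
\]
They are independent. So $G$ is nonzero and is not divisible by $\Sigma$. If $G$ were reducible it would have a linear factor. The rotation group $A_5$ permutes the linear factors. It has no nontrivial action on three or fewer objects and no nontrivial character, so it would fix this factor. But the only invariant linear forms are the multiples of $\Sigma$. Hence $\bR^1(\A,\overline{\F}_2)$ has an irreducible cubic threefold as a component.
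\end{example}

\subsubsection*{The regulus}
Falk \cite{Fa07} asked for a constituent swept out by the lines meeting three skew lines in $\PP^3$. One is obtained by deleting a line from his own example.

\begin{example}
Let $p=3$. The matroid of the Hessian arrangement is obtained from $PG(2,3)$ by deleting a point $O$ and breaking the four lines through $O$. Quadratic forms on $\F_3^3$ define functions on $PG(2,3)$ with sum zero on every line. Those vanishing at $O$ span a five-dimensional space over $\kk$. By the dimension count in \cite[\S4]{Fa07}, this is the space of all weights on $PG(2,3)-\{O\}$ with zero line sums.

Delete a second point $P$. Let $I_O$ and $I_P$ be the spaces of linear forms vanishing at $O$ and at $P$. The weights with zero line sums now form the four-dimensional space $K=I_O\otimes I_P$. The line $OP$ has only two points left. The other three lines through $O$, with equations $m_1,m_2,m_3\in I_O$, give the subspaces $m_i\otimes I_P$. These are three skew lines in $\PP(K)$, and their carrier is the smooth quadric $\PP(I_O)\times\PP(I_P)$. By Proposition~\ref{break}, this quadric is a component of $\bR^1(\A,\overline{\F}_3)$, where $\A$ is the Hessian arrangement with one line removed.
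\end{example}

\end{document}
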